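\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amstext,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{A local-to-global principle for the metric Poissonian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)_{n=1}^{\infty}$ be a sequence of distinct integers, and let $\cP$ be the set of $\alpha$ for which $(\alpha a_n)_{n=1}^{\infty}$ has Poissonian pair correlation modulo one. It is expected that $\cP$ always has zero or full measure. We show, with no further assumption on the sequence, that $\cP$ has full measure as soon as it has full measure in some interval, and even as soon as its complement is sufficiently thin near a single point. We also prove the zero-one law under an integrability condition on the number variance, and for two arithmetically defined classes which contain sequences of almost maximal additive energy. The main tool is a lower bound sieve whose main term uses only those moduli $r$ for which $r\alpha$ lies in a prescribed set of positive measure. The zero-one law in full generality remains open.
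\end{abstract}

\maketitle

\section{Introduction}

Let $(a_n)_{n=1}^{\infty}$ be a sequence of distinct integers. A classical theorem of Weyl \cite{Weyl} states that $(\alpha a_n)_{n=1}^{\infty}$ is uniformly distributed modulo one for almost all $\alpha$, whatever the sequence may be. At the scale of the mean spacing the arithmetic of the sequence does matter, and this is already seen in the pair correlation function
\[
R_N(s,\alpha):=\frac1N\#\left\{1\le i\ne j\le N:\ \|\alpha a_i-\alpha a_j\|\le\frac sN\right\},
\]
where $\|x\|$ is the distance from $x$ to the nearest integer. One says that $(\alpha a_n)_{n=1}^{\infty}$ has \emph{Poissonian pair correlation} if $R_N(s,\alpha)\to2s$ as $N\to\infty$ for every $s>0$, as happens almost surely for independent uniform points. We write $\T=\mathbb R/\mathbb Z$, and denote by $\cP\subseteq\T$ the set of $\alpha$ with this property. It suffices to consider rational $s$, so $\cP$ is a Borel set. The sequence $(a_n)_{n=1}^{\infty}$ is called \emph{metric Poissonian} if $\meas\cP=1$.

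The first examples were the powers $a_n=n^d$, $d\ge2$, due to Rudnick and Sarnak \cite{RS}, and lacunary sequences, due to Rudnick and Zaharescu \cite{RZ}. Aistleitner, Larcher and Lewko \cite{ALL} related the property to the additive energy
\[
E_N:=\#\{1\le i,j,k,l\le N:\ a_i+a_j=a_k+a_l\},
\]
showing that $E_N=O(N^{3-\delta})$ for some $\delta>0$ is sufficient. Bloom and Walker \cite{BW} relaxed this to $E_N=O(N^3/(\log N)^C)$ with $C$ large; see also \cite{BCGW,BM}. In the opposite direction, Bourgain \cite[Appendix]{ALL} proved that $\meas\cP<1$ if $E_N\ne o(N^3)$. Under the same assumption, Lachmann and Technau \cite{LT} obtained $\meas\cP=0$, and Larcher and Stockinger \cite{LS} showed that $\cP$ is empty. Between these ranges both behaviours occur: the primes, for which $E_N\asymp N^3/\log N$, are not metric Poissonian \cite{Walker}, while some sequences of larger energy are \cite{ALT}.

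A basic question underlies all of these results. As Aistleitner, Lachmann and Technau point out in \cite{ALT}, one expects a zero-one law,
\begin{equation}\label{eq:ZeroOne}
\meas\cP\in\{0,1\},
\end{equation}
but this is not known. To the best of our knowledge, \eqref{eq:ZeroOne} has so far been obtained only by deciding which of the two alternatives holds, and it has not been ruled out that the pair correlation is Poissonian for almost all $\alpha$ in one interval and for almost no $\alpha$ in another. (The zero-one laws of Borda \cite{Borda} are of a different kind, since there $\alpha$ is fixed and the sequence is random.) In this paper we establish \eqref{eq:ZeroOne} under each of several hypotheses; we do not prove it in full generality.

Our first main result applies to every sequence, and excludes the scenario just described.

\begin{thm}\label{thm:Local}
Let $(a_n)_{n=1}^{\infty}$ be a sequence of distinct integers. Assume that for some $\alpha_0\in\T$ and some $\epsilon>0$ we have
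\begin{equation}\label{eq:Thin}
\meas\left\{\alpha\notin\cP:\ \|\alpha-\alpha_0\|\le\delta\right\}=O\left(\delta^{2+\epsilon}\right)
\end{equation}
as $\delta\to0$. Then $(a_n)_{n=1}^{\infty}$ is metric Poissonian. In particular, the complement of $\cP$ either has measure zero, or has positive measure in every interval.
\end{thm}

By the Lebesgue density theorem, the full law \eqref{eq:ZeroOne} is equivalent to the same statement with $o(\delta)$ on the right-hand side of \eqref{eq:Thin}.

Nothing needs to be known about the local structure of $\cP$ if we have an upper bound for the number variance
\[
\Sigma_N^2(L,\alpha):=\int_0^1\left(\#\left\{1\le n\le N:\ \|\alpha a_n-x\|\le\frac L{2N}\right\}-L\right)^2dx.
\]

\begin{thm}\label{thm:Variance}
Let $(a_n)_{n=1}^{\infty}$ be a sequence of distinct integers. Assume that there is an interval $I$ of positive length such that for every $\eta>0$ we have
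\begin{equation}\label{eq:Envelope}
\int_I\limsup_{N\to\infty}\Sigma_N^2(L,\alpha)\,d\alpha=O_\eta\left(L(\log L)^\eta\right)
\end{equation}
as $L\to\infty$. Then $\meas\cP\in\{0,1\}$.
\end{thm}

For $\alpha\in\cP$ and fixed $L$ we have $\Sigma_N^2(L,\alpha)\to L$ (see, e.g., \cite{Marklof}). Hence a sequence is metric Poissonian \emph{if and only if} $\meas\cP>0$ and \eqref{eq:Envelope} holds on some interval.

Finally, we give two conditions which refer only to the integers $a_n$. Denote
\[
r_N(d):=\#\{1\le i,j\le N:\ a_i-a_j=d\},\qquad
g_N(\theta):=\frac1N\Bigl|\sum_{n=1}^Ne(a_n\theta)\Bigr|^2,
\]
where $e(z)=e^{2\pi iz}$, so that $\sum_dr_N(d)=N^2$ and $\int_\T g_N=1$. The shares of these totals which come from values of nearly maximal size are
\[
\tau_N(\epsilon):=\frac1{N^2}\sum_{d:\ r_N(d)>N^{1-\epsilon}}r_N(d),\qquad
\sigma_N(\epsilon):=\int_{\{g_N>N^{1-\epsilon}\}}g_N(\theta)\,d\theta.
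\]

\begin{thm}\label{thm:Arithmetic}
Let $(a_n)_{n=1}^{\infty}$ be a sequence of distinct integers, and assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\lim\limits_{\epsilon\to0}\limsup\limits_{N\to\infty}\tau_N(\epsilon)=0$;
\item[(b)] $\lim\limits_{\epsilon\to0}\limsup\limits_{N\to\infty}\sigma_N(\epsilon)=0$, and $a_n=O(n^A)$ for some $A>0$.
\end{enumerate}
Then $\meas\cP\in\{0,1\}$.
\end{thm}

For example, at most $N^{1+\epsilon}$ differences enter $\tau_N(\epsilon)$, so by the Cauchy--Schwarz inequality (a) holds for any sequence obtained from one with $E_N=O(N^{3-\delta})$ by inserting arbitrary terms along a set of indices of density zero. For such sequences $E_N/N^3$ may tend to zero arbitrarily slowly.

Let us explain how \eqref{eq:ZeroOne} differs from the zero-one laws of Cassels \cite{Cassels} and Gallagher \cite{Gallagher} in Diophantine approximation. As in those works, our last step is the ergodicity of the map $\alpha\mapsto h\alpha$. However, $\cP$ is defined by an exact asymptotic formula, and has no evident invariance. The pair correlation at $\alpha$ is governed by an average of $g_N(m\alpha)$ over $m$, and the one at $h\alpha$ by the terms with $h\mid m$. An excess in these terms could be hidden by a deficit in the others, so what is needed is a sharp \emph{lower} bound, valid almost everywhere, for both parts.

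The idea of comparing an average with its restrictions to the multiples of primes is familiar from the dual Tur\'an--Kubilius inequality of Elliott \cite[Chapter 4]{Elliott}. That inequality requires a mean square bound for the summands, which is not available here. We use instead a sieve which requires the summands only to be non-negative, and whose main term involves only moduli $r$ with $r\alpha\in\cP$. It is constructed in Section \ref{sec:Sieve}, and Theorems \ref{thm:Local} and \ref{thm:Variance} are deduced in Section \ref{sec:Proofs}. In the setting of Theorem \ref{thm:Arithmetic} the lower bounds are easier, and come from a variance estimate (Section \ref{sec:Arithmetic}).

\section{A sieve with restricted moduli}\label{sec:Sieve}

Let $y$ be a large parameter, and let $\cQ=\cQ_y$ be the set of primes in $(\log y,y]$. By Mertens' theorem,
\[
\ell:=\sum_{p\in\cQ}\frac1p\sim\log\log y
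\]
as $y\to\infty$. We equip $\cQ$ with the probability measure $\mu(p)=1/(p\ell)$, and note that
\begin{equation}\label{eq:SmallAtoms}
\sum_{p\in\cQ}\mu(p)^2\le\max_{p\in\cQ}\mu(p)\longrightarrow0.
\end{equation}
For a tuple $\bp=(p_1,\dots,p_k)\in\cQ^k$ we write $[\bp]=p_1\cdots p_k$, and denote the product measure by $\mu(\bp)=1/([\bp]\ell^k)$. For an integer $m\ge1$, let $\cQ(m)$ be the set of primes in $\cQ$ which divide $m$, and let $\omega(m)=\#\cQ(m)$.

We begin with the equidistribution, in mean square, of the points $[\bp]\alpha$.

\begin{lem}\label{lem:Mean}
Let $f\in L^2(\T)$ and let $k\ge1$ be fixed. As $y\to\infty$, we have
\[
\int_\T\Bigl|\sum_{\bp\in\cQ^k}\mu(\bp)f([\bp]\alpha)-\int_\T f\Bigr|^2d\alpha\longrightarrow0.
\]
\end{lem}

\begin{proof}
We may assume that $\int_\T f=0$. The sum equals $T^kf(\alpha)$, where $Tf(\alpha)=\sum_{p\in\cQ}\mu(p)f(p\alpha)$. The operator $T$ is an average of isometries of $L^2(\T)$, so its norm is at most one, and it is enough to show that $\|Tf\|_2\to0$. For $f(\alpha)=e(n\alpha)$ with $n\ne0$ this is \eqref{eq:SmallAtoms}. The general case follows by approximating $f$ with trigonometric polynomials of mean zero.
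\end{proof}

We now construct the sieve weights. The first attempt would be to give the weight $1/(\ell\meas\cE)$ to every prime $p\in\cQ$ with $p\alpha\in\cE$. This loses a factor of $\meas\cE$ at those $m$ all of whose prime factors have this property. To avoid the loss we average over products of many different lengths, and use each long product as a sample which detects a bias among the shorter ones. Any given $m$ is then overcounted at one length at most.

\begin{lem}\label{lem:Weights}
Let $\cE\subseteq\T$ be a set of measure $\rho>0$, and let $0<\epsilon<1$. There exist an integer $k=k(\rho,\epsilon)$ and sets $\Omega_y\subseteq\T$, with $\meas\Omega_y\to1$ as $y\to\infty$, having the following property. For every $\alpha\in\Omega_y$ there are weights $\lambda_r\ge0$, supported on products $r$ of distinct primes from $\cQ$ which satisfy $r\alpha\in\cE$, such that
\begin{equation}\label{eq:MainTerm}
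\sum_r\frac{\lambda_r}r\ge1-\epsilon,
\end{equation}
and such that for all $m\ge1$ we have
\begin{equation}\label{eq:Pointwise}
\sum_{r\mid m}\lambda_r\le\max\left\{1,\frac{\omega(m)}\ell\right\}^k.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $y$ is large. Put
\[
\delta=\frac{\epsilon\rho}4,\qquad K=\left\lceil\frac1\delta\right\rceil,\qquad J=\left\lceil\frac{4K}{\delta^3}\right\rceil,\qquad k_j=J^j\quad(1\le j\le K),
\]
and $k=k_K$. Given $\alpha$, call a tuple $\bp$ \emph{good} if $[\bp]\alpha\in\cE$. Let $\Omega_y$ be the set of $\alpha$ for which
\begin{equation}\label{eq:Omega}
\left|\mu\{\bp\in\cQ^{k_j}:\ \bp\text{ is good}\}-\rho\right|\le\delta/2\qquad(1\le j\le K).
\end{equation}
By Lemma \ref{lem:Mean} we have $\meas\Omega_y\to1$. From now on we fix $\alpha\in\Omega_y$.

For $i<j$ and $\bp\in\cQ^{k_j}$, cut $\bp$ into $k_j/k_i\ge J$ consecutive blocks of length $k_i$, and let $A_i(\bp)$ be the proportion of these blocks which are good. If the entries of $\bp$ are sampled independently from \emph{any} probability measure on $\cQ$, then the blocks are independent and identically distributed. Thus $A_i(\bp)$ has mean equal to the probability that one block is good, and
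\begin{equation}\label{eq:BlockVariance}
\operatorname{Var}A_i(\bp)\le\frac1{4J}.
\end{equation}
Let $\mathcal R_j$ be the set of good tuples $\bp\in\cQ^{k_j}$ which have distinct entries and satisfy $A_i(\bp)\le\rho+\delta$ for all $i<j$. We define
\[
\lambda_r:=\frac1{K(\rho+3\delta)}\sum_{j=1}^K\ell^{-k_j}\,\#\{\bp\in\mathcal R_j:\ [\bp]=r\}.
\]
These weights clearly have the required support.

To prove \eqref{eq:MainTerm}, sample the entries from $\mu$. By \eqref{eq:Omega}, the mean of $A_i(\bp)$ is at most $\rho+\delta/2$, so \eqref{eq:BlockVariance} and Chebyshev's inequality give
\[
\mu\{\bp\in\cQ^{k_j}:\ A_i(\bp)>\rho+\delta\}\le\frac1{J\delta^2}\le\frac\delta{4K}.
\]
By \eqref{eq:SmallAtoms}, the tuples with a repeated entry have measure at most $k^2\sum_p\mu(p)^2\le\delta/4$. Using \eqref{eq:Omega} once more, we get $\mu(\mathcal R_j)\ge\rho-\delta$ for every $j$, and therefore
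\[
\sum_r\frac{\lambda_r}r=\frac1{K(\rho+3\delta)}\sum_{j=1}^K\mu(\mathcal R_j)\ge\frac{\rho-\delta}{\rho+3\delta}\ge1-\frac{4\delta}\rho=1-\epsilon.
\]

To prove \eqref{eq:Pointwise}, we may assume that $\omega(m)\ge1$, since otherwise the sum vanishes. This time we sample the entries uniformly from $\cQ(m)$. Let $w_j$ be the probability that a tuple of length $k_j$ is good, and let $u_j\le w_j$ be the probability that it lies in $\mathcal R_j$. A tuple in $\mathcal R_j$ has distinct entries, so its product divides $m$ exactly when all its entries lie in $\cQ(m)$. Hence
\begin{equation}\label{eq:DivisorSum}
\sum_{r\mid m}\lambda_r=\frac1{K(\rho+3\delta)}\sum_{j=1}^K\left(\frac{\omega(m)}\ell\right)^{k_j}u_j.
\end{equation}
We claim that $u_j\le\rho+2\delta$ for all $j$ with at most one exception. This is clear if $w_j\le\rho+2\delta$ for all $j$. Otherwise, let $i$ be the least index with $w_i>\rho+2\delta$. For $j<i$ we have $u_j\le w_j\le\rho+2\delta$. For $j>i$, membership in $\mathcal R_j$ requires $A_i(\bp)\le\rho+\delta$, whereas the mean of $A_i(\bp)$ is now $w_i$. By \eqref{eq:BlockVariance} and Chebyshev's inequality, $u_j\le1/(4J\delta^2)\le\delta$, which proves the claim. It follows that
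\[
\frac1K\sum_{j=1}^Ku_j\le\rho+2\delta+\frac1K\le\rho+3\delta,
\]
and substituting this in \eqref{eq:DivisorSum} gives \eqref{eq:Pointwise}.
\end{proof}

The right-hand side of \eqref{eq:Pointwise} is close to one unless $m$ has unusually many prime factors. Such $m$ are detected by a factorial moment of high order.

\begin{lem}\label{lem:Factorial}
Let $0<\epsilon<1$ and $k\ge1$. There exists $c=c(\epsilon,k)>0$ such that for every sufficiently large $y$ there is an integer $1\le n\le\ell$ for which
\[
\max\left\{1,\frac{\omega(m)}\ell\right\}^k\le1+\epsilon+e^{-c\ell}\,\ell^{-n}\,\#\{\bp\in\cQ^n:\ [\bp]\mid m\}
\]
for all $m\ge1$.
\end{lem}

\begin{proof}
Choose $0<\kappa<1/2$ with $(1+2\kappa)^k\le1+\epsilon$, and let $n=\lfloor\kappa\ell\rfloor$, which exceeds $k$ for large $y$. Write $x=\omega(m)/\ell$; we may assume that $x>1+2\kappa$. Counting only tuples with distinct entries, and using $x-\kappa\ge\max\{x/2,1+\kappa\}$, we obtain
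\[
\ell^{-n}\,\#\{\bp\in\cQ^n:\ [\bp]\mid m\}\ge\prod_{i=0}^{n-1}\frac{\omega(m)-i}\ell\ge(x-\kappa)^n\ge\left(\frac x2\right)^k(1+\kappa)^{n-k}.
\]
For large $y$ this is at least $x^ke^{c\ell}$, where $c=\frac\kappa2\log(1+\kappa)$.
\end{proof}

Together, the last two lemmas turn asymptotics which are known only on a set of positive measure into a lower bound which holds almost everywhere.

\begin{prop}\label{prop:Sieve}
For $N,m\ge1$, let $b_N(m,\alpha)\ge0$ be measurable functions of $\alpha\in\T$, which vanish for all $m$ sufficiently large in terms of $N$. Denote
\[
B_N(r,\alpha):=r\sum_{m:\ r\mid m}b_N(m,\alpha).
\]
Let $h\ge1$ be an integer, let $\cE\subseteq\T$ be a set of positive measure, and assume that for $r$ coprime to $h$ the following hold:
\begin{enumerate}
\item[(i)] $B_N(r,\alpha)\to1$ as $N\to\infty$ whenever $r\alpha\in\cE$;
\item[(ii)] for every $\eta>0$, we have $\int_\T\limsup\limits_{N\to\infty}B_N(r,\alpha)\,d\alpha=O_\eta\left((\log r)^\eta\right)$ as $r\to\infty$.
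\end{enumerate}
Then $\liminf\limits_{N\to\infty}B_N(1,\alpha)\ge1$ for almost all $\alpha\in\T$.
\end{prop}

\begin{proof}
Fix $0<\epsilon<1$. Let $k$ and $\Omega_y$ be as in Lemma \ref{lem:Weights}, and let $c$ and $n$ be as in Lemma \ref{lem:Factorial}. We take $y$ large, so that in particular the primes of $\cQ$ do not divide $h$. For $\alpha\in\Omega_y$ and all $m\ge1$ we have
\[
1+\epsilon\ge\sum_{r\mid m}\lambda_r-e^{-c\ell}\,\ell^{-n}\,\#\{\bp\in\cQ^n:\ [\bp]\mid m\}.
\]
Multiplying by $b_N(m,\alpha)$ and summing over $m$ gives
\[
(1+\epsilon)B_N(1,\alpha)\ge\sum_r\frac{\lambda_r}rB_N(r,\alpha)-e^{-c\ell}\sum_{\bp\in\cQ^n}\mu(\bp)B_N([\bp],\alpha).
\]
Both sums are finite, and their coefficients do not depend on $N$. Letting $N\to\infty$, and using (i) and \eqref{eq:MainTerm}, we obtain
\begin{equation}\label{eq:AfterLimit}
(1+\epsilon)\liminf_{N\to\infty}B_N(1,\alpha)\ge1-\epsilon-Z_y(\alpha)\qquad(\alpha\in\Omega_y),
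\end{equation}
where
\[
Z_y(\alpha):=e^{-c\ell}\sum_{\bp\in\cQ^n}\mu(\bp)\limsup_{N\to\infty}B_N([\bp],\alpha).
\]
In this sum $[\bp]>\log y$, and $\log[\bp]\le\ell\log y\le e^{2\ell}$ since $\ell\sim\log\log y$. Applying (ii) with $\eta=c/4$, we get $\int_\T Z_y\ll e^{-c\ell/2}$. Hence, by \eqref{eq:AfterLimit} and Markov's inequality,
\[
\meas\left\{\alpha:\ \liminf_{N\to\infty}B_N(1,\alpha)<\frac{1-2\epsilon}{1+\epsilon}\right\}\le\meas(\T\setminus\Omega_y)+\frac1\epsilon\int_\T Z_y\longrightarrow0
\]
as $y\to\infty$. The set on the left does not depend on $y$, so it has measure zero. Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:Local} and \ref{thm:Variance}}\label{sec:Proofs}

We will work with the integrated form factor
\[
F_N(t,\alpha):=\frac1N\sum_{1\le m\le tN}g_N(m\alpha),\qquad F^*(t,\alpha):=\limsup_{N\to\infty}F_N(t,\alpha).
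\]
By Lemma \ref{lem:Fourier}, we have $\alpha\in\cP$ if and only if $F_N(t,\alpha)\to t$ for all $t>0$; by monotonicity, rational $t$ suffice. For every integer $r\ge1$ we have
\begin{equation}\label{eq:Dilation}
F_N\left(\frac tr,r\alpha\right)=\frac1N\sum_{\substack{1\le m\le tN\\ r\mid m}}g_N(m\alpha)\le F_N(t,\alpha).
\end{equation}
Both theorems will follow from the next statement.

\begin{prop}\label{prop:Criterion}
Assume that $\meas\cP>0$, and that for every $\eta>0$ we have
\begin{equation}\label{eq:FStar}
\int_\T F^*(t,\alpha)\,d\alpha=O_\eta\left(t\left(\log\frac1t\right)^\eta\right)
\end{equation}
as $t\to0$. Then $\meas\cP=1$.
\end{prop}

\begin{proof}
Let $f$ be the indicator function of $\cP$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\int_\T f(\alpha)f(h\alpha)\,d\alpha=\sum_{n\in\mathbb Z}\widehat f(hn)\overline{\widehat f(n)}\longrightarrow(\meas\cP)^2
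\]
as $h\to\infty$. We may therefore fix an integer $h\ge2$ for which the set
\[
\cE:=\{\alpha\in\cP:\ h\alpha\in\cP\}
\]
has positive measure.

Fix $t>0$. We first apply Proposition \ref{prop:Sieve} with $b_N(m,\alpha)=g_N(m\alpha)/(tN)$ for $m\le tN$, and $b_N(m,\alpha)=0$ otherwise. By \eqref{eq:Dilation},
\[
B_N(r,\alpha)=\frac rtF_N\left(\frac tr,r\alpha\right).
\]
Condition (i) holds because $\cE\subseteq\cP$, and condition (ii) follows from \eqref{eq:FStar} because the map $\alpha\mapsto r\alpha$ preserves measure. Thus for almost all $\alpha$ we have
\begin{equation}\label{eq:LowerAll}
\liminf_{N\to\infty}F_N(t,\alpha)\ge t.
\end{equation}

Next we apply the proposition with the same $b_N(m,\alpha)$ restricted to $h\nmid m$ and multiplied by $h/(h-1)$. For $r$ coprime to $h$, we now have
\[
B_N(r,\alpha)=\frac h{h-1}\cdot\frac rt\left(F_N\left(\frac tr,r\alpha\right)-F_N\left(\frac t{hr},hr\alpha\right)\right).
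\]
If $r\alpha\in\cE$, then both $r\alpha$ and $hr\alpha$ lie in $\cP$, which gives (i). Condition (ii) follows as before, on dropping the subtracted term. Thus for almost all $\alpha$ we have
\begin{equation}\label{eq:LowerRest}
\liminf_{N\to\infty}\left(F_N(t,\alpha)-F_N\left(\frac th,h\alpha\right)\right)\ge t-\frac th.
\end{equation}

Outside a set of $\alpha$ of measure zero, \eqref{eq:LowerRest} holds at $\alpha$ and \eqref{eq:LowerAll} holds at $h\alpha$, for all rational $t>0$. If such an $\alpha$ belongs to $\cP$, then $F_N(t,\alpha)\to t$, and hence
\[
\frac th\le\liminf_{N\to\infty}F_N\left(\frac th,h\alpha\right)\le\limsup_{N\to\infty}F_N\left(\frac th,h\alpha\right)\le\frac th
\]
for all rational $t>0$, so that $h\alpha\in\cP$. We have shown that, up to a set of measure zero, $\cP$ is contained in its preimage under $\alpha\mapsto h\alpha$. This map preserves measure, so the two sets agree almost everywhere. It is also ergodic, and therefore $\meas\cP=1$.
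\end{proof}

It remains to verify \eqref{eq:FStar} in each of the two settings.

\begin{proof}[Proof of Theorem \ref{thm:Local}]
By \eqref{eq:Thin} we have $\meas\cP>0$. For $\beta\in\T$, let $H(\beta)$ be the least integer $h\ge1$ such that $\beta=h\alpha$ for some $\alpha\in\cP$, with $H(\beta)=\infty$ if there is none. For such $h$ and $\alpha$, \eqref{eq:Dilation} gives $F_N(t,\beta)\le F_N(ht,\alpha)\to ht$, so that
\begin{equation}\label{eq:HBound}
F^*(t,\beta)\le H(\beta)\,t
\end{equation}
for all $t>0$. Multiplication by $h$ maps the interval $I_h=[\alpha_0,\alpha_0+1/h)$ bijectively onto $\T$, and multiplies the measure of its subsets by $h$. Hence, by \eqref{eq:Thin},
\[
\meas\{\beta:\ H(\beta)>h\}\le h\meas(I_h\setminus\cP)\ll h^{-1-\epsilon}.
\]
This is summable over $h$, so $H$ is integrable. By \eqref{eq:HBound} we have $\int_\T F^*(t,\beta)\,d\beta\ll t$, and Proposition \ref{prop:Criterion} applies.
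\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Variance}]
We may assume that $\meas\cP>0$. For $N>L$, Parseval's identity gives
\[
\Sigma_N^2(L,\alpha)=\frac{2L^2}N\sum_{m=1}^\infty\left(\frac{\sin(\pi mL/N)}{\pi mL/N}\right)^2g_N(m\alpha)\ge\frac{8L^2}{\pi^2}F_N\left(\frac1{2L},\alpha\right).
\]
Taking $L=1/(2t)$ in \eqref{eq:Envelope}, we get $\int_IF^*(t,\alpha)\,d\alpha\ll_\eta t(\log(1/t))^\eta$ as $t\to0$. Fix an integer $h$ and an interval $I'\subseteq I$ of length $1/h$. By \eqref{eq:Dilation},
\[
\int_\T F^*(t,\beta)\,d\beta=h\int_{I'}F^*(t,h\alpha)\,d\alpha\le h\int_IF^*(ht,\alpha)\,d\alpha.
\]
Thus \eqref{eq:FStar} holds, and Proposition \ref{prop:Criterion} gives $\meas\cP=1$.
\end{proof}

\begin{rem*}
The hypotheses \eqref{eq:Thin} and \eqref{eq:Envelope} serve, beyond ensuring or accompanying $\meas\cP>0$, only to bound the term $Z_y$ in \eqref{eq:AfterLimit}, which accounts for the frequencies with unusually many prime factors. If we only assume that $\meas\cP>0$, then the density theorem shows that $H$ is finite almost everywhere, but not that it is integrable. This is the one point at which the argument falls short of \eqref{eq:ZeroOne} for all sequences.
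\end{rem*}

\begin{rem*}
Theorem \ref{thm:Local} does not extend to arbitrary real sequences. Let the $a_n$ be independent with density $\sin^2(\pi x)/(\pi x)^2$, so that $\mathbb E\,e(\xi a_n)=\max\{1-|\xi|,0\}$. For $\alpha\ge1$ the points $\alpha a_n$ are independent and uniform modulo one, and almost surely have Poissonian pair correlation. For $0<\alpha<1$ they are almost surely not uniformly distributed, and hence do not have Poissonian pair correlation \cite{ALP,GL}. By Fubini's theorem, there is a fixed real sequence whose dilates have Poissonian pair correlation for almost all $\alpha>1$ and for almost no $\alpha\in(0,1)$.
\end{rem*}

\section{Truncated variance estimates -- proof of Theorem \ref{thm:Arithmetic}}\label{sec:Arithmetic}

We now obtain the lower bounds by discarding the large values of $r_N$ or of $g_N$. The remaining part is treated by the variance method of \cite{RS}, combined with GCD sums as in \cite{ALL}. We use the following bound (see \cite{DH} for equal weights, and \cite{ABS,BS} for general weights and sharper estimates): for every $\eta>0$, every finite set $D$ of non-zero integers and all complex $c_d$, we have
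\begin{equation}\label{eq:GCD}
\sum_{d,d'\in D}|c_dc_{d'}|\frac{\gcd(d,d')}{\sqrt{|dd'|}}\ll_\eta(\#D)^\eta\sum_{d\in D}|c_d|^2.
\end{equation}

Let $N_j=\lfloor e^{\sqrt j}\rfloor$. If $s_-<s<s_+$, then for large $j$ and $N_j\le N\le N_{j+1}$ we have
\[
\frac{N_j}{N_{j+1}}R_{N_j}(s_-,\alpha)\le R_N(s,\alpha)\le\frac{N_{j+1}}{N_j}R_{N_{j+1}}(s_+,\alpha).
\]
Since $N_{j+1}/N_j\to1$, in order to prove that $\alpha\in\cP$ it suffices to show that $R_{N_j}(s,\alpha)\to2s$ for all rational $s>0$. By Lemma \ref{lem:Fourier}, it also suffices to show that $F_{N_j}(t,\alpha)\to t$ for all rational $t>0$.

Fix $0<\epsilon<1$, let $g_N^\flat=\min\{g_N,N^{1-\epsilon}\}$, and denote
\[
R_N^\flat(s,\alpha):=\frac1N\sum_{\substack{d:\ r_N(d)\le N^{1-\epsilon}\\ \|d\alpha\|\le s/N}}r_N(d),\qquad
F_N^\flat(t,\alpha):=\frac1N\sum_{1\le m\le tN}g_N^\flat(m\alpha).
\]
The difference $d=0$ does not appear when $N\ge2$, because $r_N(0)=N$. We write $\tau_N=\tau_N(\epsilon)$ and $\sigma_N^\flat=1-\int_\T g_N^\flat$, so that $0\le\sigma_N^\flat\le\sigma_N(\epsilon)$.

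\begin{lem}\label{lem:Truncated}
Let $s,t>0$. For almost all $\alpha$, along the sequence $N=N_j$ we have
\begin{equation}\label{eq:RFlat}
R_N^\flat(s,\alpha)=2s(1-\tau_N)+o(1).
\end{equation}
If $a_n=O(n^A)$, then in the same sense
\begin{equation}\label{eq:FFlat}
F_N^\flat(t,\alpha)=t(1-\sigma_N^\flat)+o(1).
\end{equation}
\end{lem}

\begin{proof}
The two main terms are the means of the left-hand sides over $\alpha$, up to $O(1/N)$. Since $\sum_jN_j^{-\epsilon/2}<\infty$, by Chebyshev's inequality and the Borel--Cantelli lemma it is enough to show that both variances are $O(N^{-\epsilon/2})$.

Let $\chi$ be the indicator function of $\{x\in\T:\|x\|\le s/N\}$. We have $\widehat\chi(n)\ll\min\{1/N,1/|n|\}$, and hence $\sum_{n\ne0}|\widehat\chi(qn)|^2\ll1/(qN)$ for all integers $q\ge1$. If $d,d'\ne0$ and $q=\gcd(d,d')$, then by the Cauchy--Schwarz inequality the covariance of $\chi(d\alpha)$ and $\chi(d'\alpha)$ is
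\[
\sum_{n\ne0}\widehat\chi\left(\frac{nd}q\right)\widehat\chi\left(\frac{nd'}q\right)\ll\frac1N\cdot\frac q{\sqrt{|dd'|}}.
\]
There are at most $N^2$ differences, so by \eqref{eq:GCD} the variance of $R_N^\flat(s,\alpha)$ is
\[
\ll N^{-3+\epsilon/2}\sum_{d:\ r_N(d)\le N^{1-\epsilon}}r_N(d)^2\le N^{-3+\epsilon/2}\cdot N^{1-\epsilon}\cdot N^2=N^{-\epsilon/2}.
\]

Assume now that $a_n=O(n^A)$. Then $g_N$, and hence $g_N^\flat$, has Lipschitz constant $O(N^{A+1})$. Replacing $g_N^\flat$ by its Fej\'er mean $\sum_dc_de(d\theta)$ of order $\lceil N^{A+3}\rceil$ therefore changes $F_N^\flat(t,\alpha)$ by $O(1/N)$, uniformly in $\alpha$. We have
\[
\sum_d|c_d|^2\le\int_\T(g_N^\flat)^2\le N^{1-\epsilon}.
\]
For $d,d'\ne0$, the equation $md=m'd'$ has at most $tN\gcd(d,d')/\sqrt{|dd'|}$ solutions with $1\le m,m'\le tN$. By \eqref{eq:GCD}, the variance of $F_N^\flat(t,\alpha)$ is
\[
\ll\frac1N\sum_{d,d'\ne0}|c_dc_{d'}|\frac{\gcd(d,d')}{\sqrt{|dd'|}}+\frac1{N^2}\ll N^{-\epsilon/2}.\qedhere
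\]
\end{proof}

We can now complete the proof of the last theorem.

\begin{proof}[Proof of Theorem \ref{thm:Arithmetic}]
After discarding a set of measure zero, we may assume that the conclusions of Lemma \ref{lem:Truncated} hold both at $\alpha$ and at $2\alpha$, for all rational $s$, $t$ and $\epsilon$. Throughout, $N$ runs along the sequence $N_j$.

Assume (a). Since $\|x\|\le s/N$ implies $\|2x\|\le2s/N$, every difference $d$ makes a non-negative contribution to $R_N(2s,2\alpha)-R_N(s,\alpha)$. Hence, by \eqref{eq:RFlat},
\begin{align*}
R_N(2s,2\alpha)-R_N(s,\alpha)&\ge R_N^\flat(2s,2\alpha)-R_N^\flat(s,\alpha)=2s(1-\tau_N)+o(1),\\
R_N(s,\alpha)&\ge R_N^\flat(s,\alpha)=2s(1-\tau_N)+o(1).
\end{align*}
If $2\alpha\in\cP$, then $R_N(2s,2\alpha)\to4s$, and we obtain
\[
|R_N(s,\alpha)-2s|\le2s\,\tau_N(\epsilon)+o(1).
\]
Letting $N\to\infty$ and then $\epsilon\to0$, we conclude that $\alpha\in\cP$.

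Assume (b). By \eqref{eq:Dilation}, $F_N(2t,\alpha)-F_N(t,2\alpha)$ is the part of $F_N(2t,\alpha)$ coming from odd $m$, and the same holds for $F_N^\flat$. Hence, by \eqref{eq:FFlat},
\begin{align*}
F_N(2t,\alpha)-F_N(t,2\alpha)&\ge F_N^\flat(2t,\alpha)-F_N^\flat(t,2\alpha)=t(1-\sigma_N^\flat)+o(1),\\
F_N(t,2\alpha)&\ge F_N^\flat(t,2\alpha)=t(1-\sigma_N^\flat)+o(1).
\end{align*}
If $\alpha\in\cP$, then $F_N(2t,\alpha)\to2t$, so that $|F_N(t,2\alpha)-t|\le t\,\sigma_N(\epsilon)+o(1)$. As before, we conclude that $2\alpha\in\cP$.

In either case, one of the sets $\cP$ and $\{\alpha:2\alpha\in\cP\}$ contains the other up to a set of measure zero. They have the same measure, so they agree almost everywhere, and the ergodicity of $\alpha\mapsto2\alpha$ gives \eqref{eq:ZeroOne}.
\end{proof}

\appendix

\section{Pair correlation and the form factor}

The relation between the pair correlation and the exponential sums $g_N(m\alpha)$ is standard (cf. \cite{RS,Marklof}). Since we need it in both directions, with sharp cut-offs and along subsequences, we include a proof.

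\begin{lem}\label{lem:Fourier}
Let $\alpha\in\T$, and let $N\to\infty$ along any sequence. Then $R_N(s,\alpha)\to2s$ for all $s>0$ if and only if $F_N(t,\alpha)\to t$ for all $t>0$.
\end{lem}

\begin{proof}
Consider the even, non-negative measures on $\mathbb R$ given by
\[
\nu_N=\frac1N\sum_{i,j=1}^N\sum_{n\in\mathbb Z}\delta_{N(\alpha a_i-\alpha a_j+n)},\qquad
\nu_N'=\frac1N\sum_{m\in\mathbb Z}g_N(m\alpha)\,\delta_{m/N}.
\]
For $N>2s$ we have $\nu_N([-s,s])=1+R_N(s,\alpha)$, and since $g_N(0)=N$ we have $\nu_N'([-t,t])=1+2F_N(t,\alpha)$. The two conditions therefore say that $\nu_N$, respectively $\nu_N'$, converges vaguely to $\nu=\delta_0+dx$.

By the Poisson summation formula and evenness, every Schwartz function $f$ satisfies
\begin{equation}\label{eq:Duality}
\nu_N(f)=\nu_N'(\widehat f),\qquad\nu_N'(f)=\nu_N(\widehat f).
\end{equation}
Fix $u\in C_c^\infty(\mathbb R)$ with $u\ge0$, $\widehat u\ge0$, and $u\ge1$ on $[-1,1]$. Translating $u$ does not change $|\widehat u|$, so for every $x\in\mathbb R$ we have
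\[
\nu_N([x-1,x+1])\le\nu_N\left(u(\cdot-x)\right)\le\nu_N'(\widehat u)=\nu_N(u).
\]
If $\nu_N\to\nu$ vaguely, the right-hand side is bounded, and it follows that $\nu_N(f)\to\nu(f)$ for every Schwartz function $f$. By \eqref{eq:Duality} and Fourier inversion, $\nu_N'(f)\to\nu(\widehat f)=\nu(f)$. As the measures are non-negative, this implies that $\nu_N'\to\nu$ vaguely. The converse is proved by exchanging the roles of $\nu_N$ and $\nu_N'$.
\end{proof}

\end{document}
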